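\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[numbers,sort&compress]{natbib}

\title{Sharp Bounds on Precession and Stable Circular Orbits Around Phantom Scalar Field Wormholes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive bounds on geodesic motion that hold for every static, spherically and reflection symmetric wormhole of mass $M>0$ supported by a phantom scalar field, whatever its potential. Retrograde precession in these spacetimes was previously inferred from numerical examples. We prove that it occurs in all of them. For each specific angular momentum $0<J\le\sqrt7M$, the angle between successive pericentres, averaged over the bound energies, is less than $2\pi J/(\sqrt7M)$. Hence the orbits are retrograde for more than a fraction $1-J/(\sqrt7M)$ of these energies. We also determine the least upper bound of the average for every $J\le3M$; it is asymptotic to $\pi^2J/(4\sqrt2M)$ for small $J$. Next, contrary to an earlier claim, stable circular orbits need not form a continuous disk reaching the throat. Such a disk is impossible if the throat radius is below $C_*\approx3.595M$, and possible for every larger radius. We obtain optimal limits on its efficiency (about $32.1\%$), orbital speed and frequency. Finally, the deflection of light always lies between the deflections by two Schwarzschild black holes, one with the same mass and one with the same shadow.
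\end{abstract}

\section{Introduction}

Stellar orbits and horizon-scale images now probe the compact objects in galactic nuclei~\cite{Gravity,EHT}. Wormholes supported by a phantom scalar field~\cite{Ellis,Bronnikov} are among the simplest alternatives to black holes against which these data can be tested. The potential of the field is unknown, however, so the model contains a free function. A test of the model as a whole requires predictions that do not depend on this function.

The closest earlier work is that of Potashov, Tchemarina and Tsirulev~\cite{PTT}, which builds on~\cite{Nikonov,Kratovitch}. They concluded from numerical examples that orbits near the centre precess backwards. They also argued that stable circular orbits extend continuously down to the throat or to a sphere of particles at rest. For general static metrics, the precession is known exactly for quasi-circular orbits~\cite{Harada} and perturbatively at small eccentricity or in weak fields~\cite{WangJia}. Circular orbits located on a throat are analysed in~\cite{GKN}. These results describe a given metric and do not provide bounds uniform in the potential. Model-independent bounds on photon orbits and shadows are known~\cite{CGP,YangLu,Walia}, but those involving the mass rest on energy conditions that a phantom field violates.

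In this article we prove that retrograde precession is universal, with an explicit range of angular momenta and no restriction on the eccentricity or the shape of the redshift function. The result is the inequality~(\ref{main}), and its optimal form is~(\ref{sharp}). We then show that the continuous disk of~\cite{PTT} is absent in the first example of that paper. We find exactly how compact a wormhole with such a disk can be, together with the optimal bounds~(\ref{disk}). The same method gives the two-sided estimate~(\ref{light}) for light deflection. To our knowledge these four results are new. All arguments are analytical, and decimals are rounded values of explicitly defined constants.

Section~\ref{S2} compares an arbitrary wormhole with the Schwarzschild solution and introduces the extremal geometries. Section~\ref{S3} derives the bounds for timelike and null geodesics. Section~\ref{S4} gives the examples that establish optimality, and Section~\ref{S5} discusses the consequences. We use the signature $(+,-,-,-)$ and set $G=c=1$.

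\section{Scalar Field Wormholes}\label{S2}

We consider the action and metric
\begin{gather}
S=\frac1{8\pi}\int\Big(-\frac12\mathcal R-\langle d\phi,d\phi\rangle-2V(\phi)\Big)\sqrt{|g|}\,d^4x,\\
ds^2=A\,dt^2-\frac{dr^2}{A}-C^2(d\theta^2+\sin^2\theta\,d\varphi^2).
\end{gather}
Here $A(r)$ and $C(r)$ are positive even functions of class $\mathcal C^2$, and $A\to1$ at infinity. The throat is at $r=0$, and values there carry the subscript $0$. The field equations reduce to the quadratures~\cite{BronnikovShikin,Solovyev,PTT}
\begin{equation}\label{quad}
B\equiv\frac{A}{C^2}=2\int_r^\infty\frac{x\,dx}{C^4(x)},\qquad
\phi'^2=\frac{C''}{C},\qquad
V=\frac{1-3AC'^2-ACC''+2rC'/C}{2C^2}.
\end{equation}
An asymptotically flat wormhole of mass $M>0$ is thus described by an even function $C$ with
\begin{equation}\label{class}
C''\ge0,\qquad C=|r|+3M+O(|r|^{-1}).
\end{equation}
Conversely, a smooth function of this kind with $C''>0$ gives a strictly monotonic field, hence a potential $V(\phi)$ and a solution. As in~\cite{PTT}, a wormhole is of the first type if $A''(0)>0$ and of the second type if $A''(0)<0$. Our bounds require neither condition.

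From now on $M=1$ and $r\ge0$. By~(\ref{class}), $C'\le1$, so that
\begin{equation}\label{convex}
C-r\ \text{ is nonincreasing},\qquad C-rC'\ge C-r\ge3.
\end{equation}
In particular, $y=r/C$ increases strictly from $0$ to $1$.

For $r>0$ we introduce two dimensionless functions,
\begin{equation}\label{jz}
j=-\frac{d\ln A}{d\ln B}=\frac{ACC'}{r}-1,\qquad
\zeta=\frac{r^2}{AC^2}=\frac{r^2B}{A^2}.
\end{equation}
Since $B=2\int_r^\infty y^4x^{-3}dx>y^4/r^2$, we have $0<\zeta<1$. The Schwarzschild solution outside its photon sphere corresponds to $C=r+3$. It has $j=1/r$, which is the positive root $j_S(\zeta)$ of $\zeta(1+j)(1+3j)=1$. Every wormhole satisfies
\begin{equation}\label{jS}
j\le j_S(\zeta).
\end{equation}
Indeed, only points with $j>0$ need to be considered, and there $p=C'(r)>0$. Replacing $C(x)$ in~(\ref{quad}) by its tangent line at $r$ gives $A\le(C+2pr)/(3p^2C)$. This is equivalent to $1+3j\le C/(pr)$. Since $pr/C=\zeta(1+j)$, the inequality~(\ref{jS}) follows.

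The quadrature for $B$ can be written as
\begin{equation}\label{dr}
d(r^2)=-C^4dB,\qquad\text{or}\qquad \frac{dr}{C^2}=-\frac{dB}{2\sqrt{B\zeta}}.
\end{equation}
Together with~(\ref{jz}) it gives $d\zeta/d\ln B=-1+(1+2j)\zeta$, which is negative by~(\ref{jS}). Thus $\zeta$ increases from $0$ at the throat to $1$ at infinity and can serve as a radial coordinate. In this coordinate
\begin{equation}\label{flow}
\frac{d\ln B}{d\zeta}=-\frac1{1-(1+2j)\zeta},\qquad
\frac{d\ln A}{d\zeta}=\frac{j}{1-(1+2j)\zeta}.
\end{equation}
The first right-hand side decreases with $j$, and the second increases with $j$. At infinity $\zeta=1-4/r+o(1/r)$, so all wormholes have the same boundary behaviour
\begin{equation}\label{bc}
A\to1,\qquad 16B/(1-\zeta)^2\to1\qquad(\zeta\to1).
\end{equation}

Let $B_S(\zeta)$ be the Schwarzschild function, so that $B_S(0)=1/27$. By~(\ref{jS}), (\ref{flow}) and~(\ref{bc}), the ratio $B/B_S$ is nondecreasing in $\zeta$ and runs from $27B_0$ to $1$. Therefore
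\[
\mu\equiv(27B_0)^{-1/2}\ge1,\qquad \mu^{-2}B_S(\zeta)\le B(\zeta)\le B_S(\zeta).
\]
The function $\mu^{-2}B_S$ belongs to the Schwarzschild solution of mass $\mu$; denote its inverse by $\zeta_\mu(B)$. All three functions decrease, so
\begin{equation}\label{sandwich}
\zeta_\mu(B)\le\zeta(B)\le\zeta_1(B),\qquad 0<B\le B_0.
\end{equation}
Inserting the left inequality into~(\ref{dr}), we obtain
\begin{equation}\label{U}
U\equiv\int_0^\infty\frac{dr}{C^2}\le\int_0^\infty\frac{dr}{(r+3\mu)^2}=\sqrt{3B_0}\le\frac13.
\end{equation}

The extremal geometries consist of a Schwarzschild exterior and a core. Let either $0\le L\le3$ and $R\ge3$, or $L^2=12$ and $R=6$. Put
\[
e=e_{L,R}=(1-2/R)(1+L^2/R^2).
\]
The profile $C_{L,R}$ equals $r+3$ for $r\ge R-3$. In the core $0\le r\le R-3$ it is defined by
\begin{equation}\label{core}
(R-3)^2-r^2=e\int_{C^2}^{R^2}\frac{z^2\,dz}{(z+L^2)^2}.
\end{equation}
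For $R=3$ there is no core. For $R>3$ we must check that the profile is well defined and convex. Differentiation gives
\[
C'=\frac{r}{C-3}\,f(C),\qquad f=\frac{(C-3)(C^2+L^2)^2}{eC^5},\qquad
\frac{d\ln f}{dC}=\frac{3C^2-4L^2C+15L^2}{C(C-3)(C^2+L^2)}.
\]
For the stated parameters $f$ increases on $(3,R)$. Also $f(R)\le1$, because $L^2(R-3)\le R^2$. Hence $d(r^2)/dC>2(C-3)$ on $(3,R)$. It follows that $r\le C-3$ and that $r$ vanishes at some $C_0>3$. Then $C'\le1$, so $r/(C-3)$ is nondecreasing, and so is $C'$. At the junction $C'$ can only jump upwards, which proves convexity.

In the core, $e/(C^2+L^2)$ has the derivative $-2r/C^4$, and it agrees with $B$ at the junction. Therefore
\begin{equation}\label{flat}
A+L^2B=e\qquad\text{in the core}.
\end{equation}
We write $U_{L,R}$ for the integral $U$ of this profile. Smooth wormholes approximating these profiles are constructed in Section~\ref{S4}.

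\section{Timelike and Null Geodesics}\label{S3}

An equatorial geodesic with specific energy $E$ and angular momentum $J$ obeys
\begin{equation}
C^2\frac{d\varphi}{ds}=J,\qquad A\frac{dt}{ds}=E,\qquad
\Big(\frac{dr}{ds}\Big)^2=E^2-V_{eff},\qquad V_{eff}=\mathrm kA+J^2B,
\end{equation}
where $\mathrm k=1$ for massive particles and $\mathrm k=0$ for photons.

\subsection{Precession of Bound Orbits}\label{S31}

We call a timelike orbit bound if $E<1$. Its precession angle is
\begin{equation}\label{osc}
\Delta\varphi=\varphi_{osc}-2\pi,\qquad
\varphi_{osc}=2J\int_{r_p}^{r_a}\frac{dr}{C^2\sqrt{E^2-V_{eff}}},
\end{equation}
where $r_p$ and $r_a$ are the pericentre and apocentre. As in~\cite{PTT}, $r_p=0$ for an orbit crossing the throat, since this is where its areal radius is least.

Closeness to the throat does not fix the sign of $\Delta\varphi$. For the first type, put $J_0^2=C_0^4A''(0)/2$. Small oscillations through the throat have $\varphi_{osc}\to\pi J/(J_0^2-J^2)^{1/2}$, so they are prograde for $2J_0/\sqrt5<J<J_0$. For the second type the throat is a local maximum of $V_{eff}$. If this maximum is below $1$, then $\varphi_{osc}\to\infty$ as $r_p\to0^+$, however small $J$ is. A general statement must therefore restrict $J$ and allow some exceptional energies.

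Fix $J>0$, and let $D=1-\min V_{eff}$ be the depth of the potential well. It is positive because $V_{eff}=1-2/r+O(r^{-2})$. By Sard's theorem, for almost every $E^2\in(1-D,1)$ the set $\{V_{eff}<E^2\}$ consists of finitely many intervals, each carrying a bound orbit. Let $\Phi(E)$ be the sum of their angles $\varphi_{osc}$. For a single well $\Phi=\varphi_{osc}$, and in general $\Phi<2\pi$ implies that all these orbits are retrograde.

We measure sets of bound energies uniformly in $\nu=\sqrt{1-E^2}\in(0,\sqrt D)$. We exchange the order of integration, as in Abel's classical treatment of the period function~\cite{Landau}, and use $\int_0^c(c^2-\nu^2)^{-1/2}d\nu=\pi/2$. The mean angle is then
\begin{equation}\label{mean}
\langle\Phi\rangle\equiv\frac1{\sqrt D}\int_0^{\sqrt D}\Phi\,d\nu
=\frac{\pi J}{\sqrt D}\int_{\{V_{eff}<1\}}\frac{dr}{C^2}\le\frac{\pi JU}{\sqrt D}.
\end{equation}

Our first result is the following. \emph{For every wormhole and every $0<J\le\sqrt7$,}
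\begin{equation}\label{main}
\langle\Phi\rangle<\frac{2\pi J}{\sqrt7}.
\end{equation}
\emph{Consequently, there are bound orbits with $\Delta\varphi<-2\pi(1-J/\sqrt7)$. Moreover, for more than a fraction $1-J/\sqrt7$ of the bound energies, every orbit with angular momentum $J$ is retrograde.}

The last assertion follows from~(\ref{main}) by Markov's inequality. In view of~(\ref{U}) and~(\ref{mean}), it suffices to prove that
\begin{equation}\label{depth}
D>\tfrac{21}{4}B_0\qquad\text{for }0\le J^2\le7.
\end{equation}
Suppose that this fails, and put $\kappa=1-\frac{21}4B_0$. Then $A+7B\ge\kappa$ everywhere, that is, $C^2\ge\kappa/B-7$. The right-hand side is positive since $B\le B_0\le1/27$. Set
\[
u=4B_0\le\tfrac4{27},\qquad \tau=4u(1-2u)\le\tfrac12,\qquad B_1=\tau B_0=u^2(1-2u).
\]
The Schwarzschild solution has $B=B_1$ at $r=1/u-3$. Since $C\ge r+3$, the wormhole has $B=B_1$ at some $r\le1/u-3$. We integrate the first relation in~(\ref{dr}) and use the logarithmic mean inequality $\ln(B_0/B_1)\le(B_0-B_1)/\sqrt{B_0B_1}$. This gives
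\[
\Big(\frac1u-3\Big)^2\ge\int_{B_1}^{B_0}\Big(\frac\kappa B-7\Big)^2dB
\ge(B_0-B_1)\Big(\frac{\kappa}{\sqrt{B_0B_1}}-7\Big)^2.
\]
After multiplication by $u^2=B_1/(1-2u)$ it becomes
\begin{equation}\label{step}
(1-3u)^2\ge\frac{1-\tau}{1-2u}\,\big(\kappa-7B_0\sqrt\tau\big)^2.
\end{equation}
We estimate the two factors, using $\sqrt\tau\le\frac14+\tau$ for the second:
\begin{gather*}
\frac{1-\tau}{1-2u}\ge1-2u+4u^2\ge\big(1-u+\tfrac32u^2\big)^2,\\
\kappa-7B_0\sqrt\tau\ge1-7B_0(1+\tau)=1-\tfrac74u-7u^2+14u^3>0.
\end{gather*}
Taking the square root of~(\ref{step}) now yields
\begin{align*}
0&\ge\big(1-u+\tfrac32u^2\big)\big(1-\tfrac74u-7u^2+14u^3\big)-(1-3u)\\
&=\frac u8\Big[\tfrac17+(1-7u)^2\big(\tfrac{13}7-4u\big)+168u^4\Big].
\end{align*}
The last expression is positive for $0<u\le4/27$. This contradiction proves~(\ref{depth}) and~(\ref{main}).

Our second result identifies the best possible bound. \emph{For $0<J\le3$, the supremum of $\langle\Phi\rangle$ over all wormholes is}
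\begin{equation}\label{sharp}
\Phi_{\max}(J)=\pi J\,\sup_{R\ge3}\frac{U_{J,R}}{\sqrt{1-e_{J,R}}},
\qquad\text{\emph{and}}\qquad
\lim_{J\to0}\frac{\Phi_{\max}(J)}{J}=\frac{\pi^2}{4\sqrt2}.
\end{equation}
Here we prove the upper bound, in the form
\begin{equation}\label{UD}
\frac{U}{\sqrt D}\le\sup_{R\ge3}\frac{U_{J,R}}{\sqrt{1-e_{J,R}}},\qquad 0\le J\le3.
\end{equation}
Its optimality and the limit are established in Section~\ref{S41}.

Regard $W=C^{-2}$ as a function of $y=r/C$, and put $G(y)=4\int_y^1xW(x)\,dx$. Differentiation with respect to $r$ shows that $B=y^2W+G$. Also $dr/C^2=2\,dy/C-d(y/C)$. Therefore
\begin{equation}\label{yform}
V_{eff}=y^2+\frac GW+J^2G+J^2y^2W,\qquad U=2\int_0^1\sqrt W\,dy.
\end{equation}
By~(\ref{convex}), $\sqrt W/(1-y)=1/(C-r)$ is nondecreasing and at most $1/3$. Hence
\begin{equation}\label{WG}
W\le\frac{(1-y)^2}9,\qquad
\frac GW\ge4\int_y^1\frac{x(1-x)^2}{(1-y)^2}\,dx=\frac{(1-y)(1+3y)}3.
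\end{equation}

If $1-D\le e_{J,3}$, then~(\ref{UD}) follows from $U\le1/3=U_{J,3}$. Otherwise choose $R$ with $e_{J,R}=1-D$, and mark the functions of the profile $C_{J,R}$ by hats. For $y\ge1-3/R$ we have $W\le\hat W$ by~(\ref{WG}). For smaller $y$, equation~(\ref{flat}) gives $V_{eff}\ge1-D=\hat V_{eff}$. By~(\ref{yform}) this is equivalent to
\[
(W-\hat W)\Big(\frac GW-J^2y^2\hat W\Big)\le(G-\hat G)\big(1+J^2\hat W\big).
\]
By~(\ref{WG}) and $J\le3$, the second factor on the left is at least $(1-y)/3\ge1/R$. The second factor on the right is at most $2$. Thus the positive part $h$ of $W-\hat W$ satisfies $h(y)\le8R\int_y^1h\,dx$ on $[0,1)$. Gronwall's lemma gives $h=0$. Hence $U\le U_{J,R}$, which proves~(\ref{UD}).

\subsection{Stable Circular Orbits}\label{S32}

From~(\ref{quad}) and~(\ref{jz}) we find
\[
V_{eff}'=\frac{2r}{C^4}\big(J_c^2-J^2\big),\qquad J_c^2\equiv-\frac{dA}{dB}=jC^2.
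\]
The function $J_c^2$ may have either sign. A circular orbit exists at $r>0$ when $J_c^2\ge0$. It is stable if $(J_c^2)'>0$ and unstable if $(J_c^2)'<0$. Its energy, its speed relative to a static observer and its angular velocity $\omega=d\varphi/dt$ are given by
\begin{equation}\label{circ}
E^2=A(1+j),\qquad v^2=\frac j{1+j},\qquad \omega^2=v^2B.
\end{equation}
We say that an orbit of radius $r$ belongs to the \emph{disk} if $J_c^2$ is nonnegative and nondecreasing on $[r,\infty)$. These are the orbits that matter can reach from far away through stable or marginally stable circular orbits. We also write $b_c=B_0^{-1/2}$ for the critical impact parameter of photons, that is, the shadow radius.

The extremal geometry is now $C_{\sqrt{12},6}$, whose functions we mark by bars. It is of class $\mathcal C^2$, since $f(6)=1$ and $f'(6)=0$. By~(\ref{flat}), all circular orbits in its core are marginally stable, with $J_c^2=12$. Let $C_*$ be its throat radius. By~(\ref{core}), $X=C_*^2+12$ is the unique root in $(12,48)$ of
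\begin{equation}\label{X}
X-\frac{144}X+24\ln\frac{48}X=\frac{279}8,\qquad X\approx24.923.
\end{equation}

Our third result reads as follows. \emph{Every orbit in the disk of any wormhole satisfies}
\begin{equation}\label{disk}
\begin{aligned}
C&\ge C_*=\sqrt{X-12}\approx3.595,&\qquad E^2\ge A&\ge A_*=\tfrac89\big(1-12/X\big)\approx0.461,\\
v&\le\sqrt{12/X}\approx0.694,&\omega&\le\sqrt{32/3}\,/X\approx0.131.
\end{aligned}
\end{equation}
\emph{If a wormhole has no unstable circular orbit in $r>0$, then}
\begin{equation}\label{throat}
C_0\ge C_*,\qquad b_c\ge b_*=\sqrt{9X/8}\approx5.295.
\end{equation}
\emph{All these constants are optimal. For every $C_0>C_*$ there is a wormhole of the first type with a stable circular orbit at each $r>0$.}

Indeed, $J_c^2=jA/B$ is nondecreasing in the disk. By~(\ref{flow}) this means that
\begin{equation}\label{ineq}
\frac{dj}{d\zeta}\ge-\frac{j(1+j)}{1-(1+2j)\zeta}.
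\end{equation}
The junction of the extremal geometry lies at $\zeta=3/8$. For $\zeta\ge3/8$ we have $j\le j_S=\bar j$ by~(\ref{jS}). For $\zeta\le3/8$ the function $\bar j$ satisfies~(\ref{ineq}) with equality. The right-hand side is smooth in the region $(1+2j)\zeta<1$, which contains both graphs. The comparison theorem for first-order equations, applied from $\zeta=3/8$ towards smaller $\zeta$, gives $j\le\bar j$ throughout the disk.

Integrating~(\ref{flow}) from infinity with the conditions~(\ref{bc}), we obtain
\[
A(\zeta)\ge\bar A(\zeta),\qquad B(\zeta)\le\bar B(\zeta),\qquad C^2=A/B\ge\bar C^2(\zeta).
\]
The functions $\bar A$ and $\bar C$ are least at the throat, while $\bar B$ and $\bar j$ are greatest there. The latter values are $\bar B_0=8/(9X)$ and $\bar j=12/C_*^2$. Together with~(\ref{circ}) this gives~(\ref{disk}).

If there is no unstable circular orbit, then $J_c^2$ is nondecreasing wherever it is positive. Every point with $j>0$ therefore belongs to the disk, and at all other points $j\le0<\bar j$. The comparison then extends to $\zeta=0$ and gives~(\ref{throat}). The optimality and existence assertions are proved in Section~\ref{S42}.

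\subsection{Null Geodesics}

Since $B$ decreases for $r>0$, a photon arriving from infinity returns there if and only if its impact parameter $b=J/E$ exceeds $b_c=3\sqrt3\,\mu$. By~(\ref{dr}) its deflection angle is
\[
\alpha(b)=\int_0^{1/b^2}\frac{dB}{\sqrt{B\,\zeta(B)\,(b^{-2}-B)}}-\pi.
\]
Let $\alpha_S(b;m)$ be the deflection by a Schwarzschild black hole of mass $m$. It is given by the same integral with $\zeta_m$ in place of $\zeta$. The inequalities~(\ref{sandwich}) therefore give our fourth result, in which we restore $M$. \emph{Every wormhole has $b_c\ge3\sqrt3M$, and for all $b>b_c$}
\begin{equation}\label{light}
\alpha_S(b;M)\le\alpha(b)\le\alpha_S\Big(b;\frac{b_c}{3\sqrt3}\Big).
\end{equation}
The two bounds merge as $b_c\to3\sqrt3M$.

\section{Examples of Wormholes}\label{S4}

We begin with the elementary family, noted in~\cite{Kratovitch},
\begin{equation}\label{elem}
C=3+\sqrt{r^2+a^2},\qquad A=1-\frac2C,\qquad J_c^2=\frac{C^2}{C-3}.
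\end{equation}
For $a=1$ this is the first example of~\cite{PTT}. It is of the first type and has $C_0=4$. The function $J_c^2$ decreases for $4<C<6$, so all circular orbits in this range are unstable. Thus being of the first type does not guarantee a disk reaching the throat.

The same example shows that the existence of retrograde orbits requires a restriction on $J$. For $J\ge4$ we have $V_{eff}(0)\ge1$, so bound orbits avoid the throat and have the Schwarzschild turning points in $C$. Since $C'<1$, the integral~(\ref{osc}) exceeds its Schwarzschild value, which exceeds $2\pi$. All these orbits are prograde.

\subsection{Wormholes with Extremal Precession}\label{S41}

Extend $C_{L,R}$ evenly and convolve it with a Gaussian. The result is even and analytic, has $C''>0$, and has the asymptotic form~(\ref{class}) with $M=1$. It therefore defines a smooth wormhole. As the width of the Gaussian tends to zero, its ratio to $C_{L,R}$ tends to $1$ uniformly. By~(\ref{quad}) the same holds for the effective potentials.

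If the limiting profile has $V_{eff}<1$ everywhere, dominated convergence in~(\ref{mean}) gives $\langle\Phi\rangle\to\pi JU_{L,R}/\sqrt D$. For $L=J\le3$ the effective potential equals $e_{J,R}$ in the core and increases to $1$ outside it. Together with~(\ref{UD}) this proves the first formula in~(\ref{sharp}).

To obtain the limit in~(\ref{sharp}), take $L=0$. The core is then $C^2=(r^2+4R-9)/e$ with $e=1-2/R$, and
\begin{equation}\label{U0}
U_{0,R}=\frac1R+\frac{e\,\vartheta}{\sqrt{4R-9}},\qquad
\vartheta=\arctan\frac{R-3}{\sqrt{4R-9}}.
\end{equation}
Thus $\sqrt R\,U_{0,R}\to\pi/4$ as $R\to\infty$. This limit is also an upper bound. For $R\le4$ that follows from $U_{0,R}\le1/3$. For $R\ge4$ we use
\[
\vartheta\le\frac\pi2-\cos\vartheta=\frac\pi2-\frac{\sqrt{4R-9}}{R\sqrt e},\qquad
e^2\le\Big(1-\frac9{4R}\Big)\Big(1-\frac7{8R}\Big)^2.
\]
The two sides of the second inequality differ by $(180R-441)/(256R^3)$. These estimates give
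\[
\sqrt R\,U_{0,R}\le\frac\pi4-\frac1R\Big(\frac{7\pi}{32}-\frac{2}{\sqrt R\,(1+\sqrt e)}\Big)<\frac\pi4.
\]

Write $D_J$ for the depth at angular momentum $J$. Inequality~(\ref{UD}) at $J=0$ now reads $U\le\pi\sqrt{D_0/32}$. By~(\ref{depth}), $D_J\ge D_0-J^2B_0\ge(1-4J^2/21)D_0$. Hence every wormhole satisfies
\[
\langle\Phi\rangle\le\frac{\pi^2J}{4\sqrt2}\Big(1-\frac{4J^2}{21}\Big)^{-1/2},\qquad J^2<\frac{21}4.
\]
Conversely, for fixed $R$ and small $J$ the profile $C_{0,R}$ has $V_{eff}<1$ and $D_J\le2/R$. So $\Phi_{\max}(J)/J\ge\pi U_{0,R}\sqrt{R/2}$. Letting first $J\to0$ and then $R\to\infty$ completes the proof of~(\ref{sharp}).

We have shown that $\Phi_{\max}(J)/J$ is the supremum of $\pi U/\sqrt{D_J}$ over all wormholes, so it is nondecreasing in $J$. There is therefore a single value $J_1$ at which $\Phi_{\max}$ passes the level $2\pi$. For $J\le3$ the profile $C_{0,6}$ has $V_{eff}<1$, $D_J=\frac13-\frac{J^2}{54}$ and $U_{0,6}>0.28$. Its mean angle exceeds $2\pi$ at $J=2.96$. Thus
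\begin{equation}\label{J1}
2.64<\sqrt7\le J_1\le2.96,
\end{equation}
and the constant $\sqrt7$ in~(\ref{main}) cannot be raised by as much as $12\%$.

\subsection{Wormholes with Extremal Disks}\label{S42}

Here the smoothing must preserve stability, so we prescribe the circular orbits and reconstruct the metric. Given a smooth function $J_c^2(B)$ on $(0,B_0]$, put
\begin{equation}\label{recon}
A=1-\int_0^BJ_c^2(x)\,dx,\qquad C^2=\frac AB,\qquad r^2=\int_B^{B_0}\frac{A^2(x)}{x^2}\,dx.
\end{equation}
If $A>0$, then $B$ and $C$ are smooth even functions of $r$, and the first quadrature in~(\ref{quad}) holds. They are analytic at the throat if $J_c^2$ is analytic at $B_0$.

To test convexity, differentiate $ACC'=r(1+j)$ and use $j=J_c^2/C^2$, $rA'/A=2j\zeta$ and $rC'/C=(1+j)\zeta$. The result is
\begin{equation}\label{Cpp}
ACC''=(1+j)\big[1-(1+5j)\zeta\big]+\frac{r\,(J_c^2)'}{C^2}.
\end{equation}
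In the core of $C_{\sqrt{12},6}$, where $1/54\le B\le\bar B_0$, the last term vanishes and $C''\ge0$. The square bracket is therefore nonnegative there.

Fix $B_0\in(1/54,\bar B_0)$ and first use $\bar J_c^2$ in~(\ref{recon}). Compared with the extremal geometry, $A(B)$ and $j(B)$ are unchanged, while $r^2$ is reduced by a positive constant. The bracket thus becomes strictly positive on $[B_1,B_0]$ for some $B_1<1/54$.

Now choose a smooth function $J_c^2(B)$ with negative derivative such that
\[
J_c^2=\bar J_c^2\ \text{ on }(0,B_1],\qquad
-\delta<J_c^2<\bar J_c^2+\delta,\qquad
\int_0^{B_0}\big|J_c^2-\bar J_c^2\big|\,dB<\delta.
\]
This is possible because $\bar J_c^2$ has negative derivative for $B<1/54$ and equals $12$ beyond. As $\delta\to0$, the functions $A(B)$ and $\zeta(B)$ converge uniformly on $[B_1,B_0]$, and $-O(\delta)\le j\le\bar j+O(\delta)$. For small $\delta$ both $1+j$ and the bracket are positive there. The last term of~(\ref{Cpp}) is nonnegative, so $C''>0$ on this interval. For $B\le B_1$ the profile has the form~(\ref{elem}) with some $a>0$.

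We have obtained a smooth wormhole of unit mass with $C''>0$, all of whose circular orbits in $r>0$ are stable. Two choices of $J_c^2$ establish optimality as $B_0\to\bar B_0$ and $\delta\to0$.

First, let $J_c^2$ stay within $\delta$ of $12$ for $B\ge1/54$. The wormhole is of the first type, and its disk reaches the throat. The throat values of $C$, $A$, $v$ and $\omega$, as well as $b_c$, approach the constants in~(\ref{disk}) and~(\ref{throat}).

Second, let $J_c^2$ fall to $\pm\delta/2$ in a thin layer next to $B_0$. The wormhole is of the first type for the upper sign and of the second type for the lower sign. At the inner edge of the disk $j\to0$, so $E^2\to A_*$. Thus the energy bound is optimal for each type.

Finally, replace $C(r)$ in a wormhole of the first choice by $C(\sqrt{r^2+a^2})$, a substitution similar to that of~\cite{SV}. It preserves the mass and the condition $C''>0$. It also preserves $r\,dr$, and hence the functions $A(C)$ and $J_c^2(C)$. Stability is therefore retained, while the throat radius takes any larger value. This gives every $C_0>C_*$.

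\section{Discussion}\label{S5}

Retrograde precession is a property of every symmetric phantom scalar wormhole of positive mass. What guarantees it is a small angular momentum, since orbits arbitrarily close to the throat can be prograde. At $J=M$, for example, more than $62\%$ of the bound energies carry only retrograde orbits, whatever the potential. A Schwarzschild black hole has no oscillating orbits at all for $J<\sqrt{12}M$.

The disk bounds can be used without a model for the potential. The binding energy $1-E$ released in a continuous disk is at most $1-\sqrt{A_*}\approx0.321$ per unit rest mass, compared with $0.057$ for a Schwarzschild black hole. The orbital angular velocity is at most about $0.131/M$, compared with $0.068/M$. A wormhole with a shadow radius below $b_*$, which is about $1.9\%$ above the Schwarzschild value, must have a band of unstable circular orbits. By~(\ref{light}), its light deflection also lies between those of two black holes whose masses differ by less than $2\%$. Massive particles are then a better probe than deflected light.

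The proofs of~(\ref{disk}) and~(\ref{light}) use only the quadrature for $B$, convexity and the asymptotic form of $C$ on $r>0$. Without reflection symmetry the field equations still give $(C^4B')'=-2$, and the quadrature holds once $r=0$ is placed at the photon sphere. These two results therefore also apply outside the photon spheres of asymmetric phantom wormholes and phantom black holes of positive mass.

The threshold $J_1$ for the mean angle is determined by~(\ref{sharp}), but we have only bracketed its value in~(\ref{J1}). The angular momentum up to which every wormhole has at least one retrograde bound orbit lies between $J_1$ and $4M$, and its exact value remains open. We have not addressed the dynamical stability of the wormholes themselves.

\end{document}
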